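\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Int}{Int}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CChat}{\widehat{\mathbb{C}}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}
\newtheorem{defi}[prop]{Definition}

\numberwithin{equation}{section}

\begin{document}
\title{Discrete exponentials form a basis\\
because the constant function is cyclic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of Mercat's theorem that discrete exponentials, and
  discrete monomials, provide bases of the discrete holomorphic functions on
  a convex critical map. It reduces by linear algebra to the uniqueness, up
  to a factor, of the solution of $df=\lambda f\,dZ$.
\end{abstract}

\section{Introduction}
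Let $\diamondsuit$ be a decomposition of an oriented closed disc into
finitely many quadrilaterals. Following Mercat~\cite{M01}, we call it a
\emph{critical map} when it comes with a complex function $Z$ on its
vertices, not necessarily injective, which turns every face into a positively
oriented rhombus. A complex function $f$ on the vertices is \emph{discrete
holomorphic} if, on every face $(x,y,x',y')$,
\begin{equation}
  \label{eq:CR}
  \frac{f(x')-f(x)}{Z(x')-Z(x)}=\frac{f(y')-f(y)}{Z(y')-Z(y)}.
\end{equation}
These functions form a vector space $\Omega$, whose dimension we denote by
$n$.

Two families in $\Omega$ are classical. The monomials $Z^{:k:}$ of
Duffin~\cite{Duf68} are obtained by integrating the constant $1$ repeatedly.
The exponentials $\Exp({:}\lambda{:})$, due to Ferrand~\cite{Fer44} on the
square lattice and to Mercat~\cite{M0111043} and Kenyon~\cite{Ken02} on
critical maps, solve $df=\lambda f\,dZ$. Their parameter ranges over
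$\CChat=\CC\cup\{\infty\}$ minus a finite set $P_\diamondsuit$ of poles. Our
purpose is a new proof of the main theorem of~\cite{M02}, whose convexity
hypothesis is recalled in Def.~\ref{def:convex}:

\begin{theo}[Mercat]\label{th:main}
  Let $\diamondsuit$ be combinatorially convex. For any $n$ distinct values
  $\lambda_1,\ldots,\lambda_n\in\CChat\setminus P_\diamondsuit$, the
  exponentials $\Exp({:}\lambda_\ell{:})$ form a basis of $\Omega$. So do the
  monomials $Z^{:0:},\ldots,Z^{:n-1:}$.
\end{theo}

The proof in~\cite{M02} is a comparison of dimensions. It expands the
exponentials in series, establishes a formula expressing one exponential in
terms of others, counts the poles of this formula along paths crossing each
train-track at most once, and matches the count with the value of $n$ given
by the Dirichlet problem. We need none of these steps, not even the value of
$n$. We check only that on a convex map the solutions of $df=\lambda f\,dZ$
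are proportional to one another, \emph{even when $\lambda$ is a pole}. The
rest is linear algebra.

Sec.~\ref{sec:Int} sets up the integration operator. In Sec.~\ref{sec:Exp} we
define the exponentials and reduce the theorem to the uniqueness statement,
which is derived from convexity in Sec.~\ref{sec:Convexity}. The appendix, on
which the proof does not depend, computes $n$ and shows that convexity is
necessary. We do not discuss the special exponentials that~\cite{M02} adds on
non convex maps.

Another approach is due to Bobenko, Mercat and Suris~\cite[Sec.~7]{BMS}. On a
rhombic tiling of the plane with $d$ slopes, they extend a holomorphic
function of at most exponential growth to a hull in $\mathbb{Z}^d$ and write
it as a contour integral of exponentials, by matching residues with its
values on the axes. No extension is needed here. Our tools have the following
sources. The first step in Sec.~\ref{sec:Basis} is the
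Popov--Belevitch--Hautus test for a cyclic vector~\cite{Hau69}, and the second
uses Horner's scheme, as in the controllable canonical form of control
theory. The integration operator, its companion matrix on polynomials, and
the cutting of a map along parallel train-tracks all appear in~\cite{M02}.
That a solution vanishes at the tails of certain edges when $\lambda$ is a
pole, and that these zeros spread, was used on infinite lattices by Alpay,
Kazi, Tecalero and Volok~\cite[Thm.~3.2]{AKTV} and by Alpay, Fuerte Perez and
Volok~\cite[Thm.~2.1]{AFV}. What we add is the observation that convexity is
exactly the Hautus condition for the integration operator and the
vector~$1$.

\section{Integration at criticality}\label{sec:Int}
The facts in this section go back to Duffin~\cite{Duf68}. An oriented edge
$(x,y)$ has \emph{tail} $x$, \emph{head} $y$ and \emph{vector} $Z(y)-Z(x)$.
For functions $f,g$ on the vertices, the $1$-forms $dg$ and $f\,dg$ are
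defined by
\[
  \int_{(x,y)}dg=g(y)-g(x),\qquad
  \int_{(x,y)}f\,dg=\frac{f(x)+f(y)}{2}\,\bigl(g(y)-g(x)\bigr).
\]
Summing around a face $(x,y,x',y')$ gives
\begin{equation}
  \label{eq:face}
  2\oint f\,dg=\bigl(f(x')-f(x)\bigr)\bigl(g(y')-g(y)\bigr)
  -\bigl(f(y')-f(y)\bigr)\bigl(g(x')-g(x)\bigr).
\end{equation}
Hence $f$ is holomorphic iff $f\,dZ$ is closed. Fix a vertex $O$. As the disc
is simply connected, each $f\in\Omega$ has a unique primitive $F=\Int f$ with
$dF=f\,dZ$ and $F(O)=0$.

This primitive is holomorphic. Indeed, let $m$ be the mean of $f$ over the
four vertices of a face. Opposite sides having the same vector, the average
of $\int f\,dZ$ over the two paths from $x$ to $x'$ around the face is
$m\,\bigl(Z(x')-Z(x)\bigr)$, and likewise from $y$ to $y'$. So both sides of
Eq.~\eqref{eq:CR} for $F$ equal $m$.

Thus $\Int$ is a linear operator on $\Omega$. The \emph{monomials} are
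$Z^{:k:}=k!\,\Int^k 1$, and the \emph{polynomials} are their linear
combinations.

\section{Exponential}\label{sec:Exp}
\subsection{Definition}
For $\lambda\in\CChat$, let $S_\lambda$ be the space of solutions of
$df=\lambda f\,dZ$, to be read as $f\,dZ=0$ when $\lambda=\infty$. Either a
solution is constant or $f\,dZ$ is exact, so $S_\lambda\subset\Omega$. On an
edge $(x,y)$ with vector $b$, the equation is
\begin{equation}
  \label{eq:edge}
  (2-\lambda b)\,f(y)=(2+\lambda b)\,f(x),
\end{equation}
or $f(y)=-f(x)$ when $\lambda=\infty$. Let $P_\diamondsuit$ be the set of the
numbers $2/b$, where $b$ runs over the vectors of all oriented edges.

\begin{defi}
  For $\lambda\in\CChat\setminus P_\diamondsuit$, the \emph{discrete
  exponential} is
  \begin{equation}
    \label{eq:Exp}
    \Exp({:}\lambda{:}\,x)=\prod_j\frac{2+\lambda b_j}{2-\lambda b_j},
  \end{equation}
  where the $b_j$ are the vectors of the edges of a path from $O$ to $x$.
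\end{defi}
The path is irrelevant, because opposite sides contribute inverse factors
when one goes around a face. By Eq.~\eqref{eq:edge},
$S_\lambda=\CC\,\Exp({:}\lambda{:})$ for every $\lambda\notin P_\diamondsuit$.

\subsection{Basis}\label{sec:Basis}
\begin{prop}\label{prop:basis}
  The conclusions of Theorem~\ref{th:main} hold on any critical map such that
  $\dim S_\lambda\leq 1$ for all $\lambda\in\CChat$.
\end{prop}

\begin{proof}[Proof \ref{prop:basis}]
  \emph{Monomials.} For $\mu\in\CC$, consider the map, with values in
  $\Omega$ modulo the constants,
  \begin{equation}
    \label{eq:A}
    A_\mu:\Omega\to\Omega/\CC,\qquad f\mapsto\Int f-\mu f.
  \end{equation}
  Its kernel is given by $f\,dZ=\mu\,df$, so it is $S_{1/\mu}$, of dimension
  at most one. The target has dimension $n-1$, so $A_\mu$ is onto. Now the
  space $W$ of polynomials contains the constants and is stable under $\Int$.
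  Therefore $\Int-\mu$ is onto on $\Omega/W$ for every $\mu$. In other words
  $\Int$ has no eigenvalue on this finite dimensional complex space, which
  forces $W=\Omega$. By the Cayley--Hamilton theorem, the first $n$ monomials
  already span $W$, so they are a basis of $\Omega$.

  \emph{Exponentials.} We choose constants of integration that make the
  exponential series terminate. Let $\chi=X^n+c_1X^{n-1}+\cdots+c_n$ be the
  characteristic polynomial of $\Int$, and put
  \[
    u_0=1,\qquad u_k=\Int u_{k-1}+c_k\quad(1\leq k\leq n).
  \]
  The functions $u_0,\ldots,u_{n-1}$ are obtained from the monomials by an
  invertible triangular matrix, so they are a basis, while
  $u_n=\chi(\Int)\,1=0$. Since $du_k=u_{k-1}\,dZ$ and $du_0=du_n=0$,
  \begin{equation}
    \label{eq:E}
    E_\lambda:=\sum_{k=0}^{n-1}\lambda^k u_k\in S_\lambda
    \quad(\lambda\in\CC),\qquad
    E_\infty:=u_{n-1}\in S_\infty.
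  \end{equation}
  In the basis $(u_k)$, the determinant of
  $E_{\lambda_1},\ldots,E_{\lambda_n}$ is, up to sign, the Vandermonde
  determinant of the finite $\lambda_\ell$, which is not zero. So the
  $E_{\lambda_\ell}$ are a basis, and each is a multiple of
  $\Exp({:}\lambda_\ell{:})$.
\end{proof}

\section{Convexity}\label{sec:Convexity}
\subsection{Train-tracks}
We recall the vocabulary of~\cite[Sec.~4]{M02}. Declare two opposite sides of
a face equivalent when they are oriented so as to have the same vector. A
\emph{train-track} is a class of oriented edges for the equivalence relation
so generated.

The edges of a train-track $t$ share one vector $a$, and the faces they
border line up into a strip. The faces being positively oriented,
$\operatorname{Im}(Z/a)$ is strictly monotone from one edge of $t$ to the
next, so the strip cannot close up and has both ends on the boundary. Its two
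long sides, the \emph{rails}, are paths with no edge of vector $\pm a$. One
rail passes through all the tails of $t$, the other through all its heads.

A rhombus has at most one pair of sides parallel to $a$. Hence the midlines
of the strips with vector $a$ are disjoint simple arcs. The midline of $t$
cuts the disc into an \emph{initial side}, containing the tails, and a
\emph{terminal side}, containing the heads. The positively oriented boundary
leaves the initial side by an edge $e_t^+$ and comes back to it by an edge
$e_t^-$.

\subsection{Convex maps}
\begin{defi}\label{def:convex}
  Two distinct train-tracks $t,t'$ with the same vector form a \emph{concave
  pair} if their ends come in the cyclic order
  $(e_t^+,e_t^-,e_{t'}^+,e_{t'}^-)$, that is, if each lies on the initial
  side of the other. The map is \emph{(combinatorially) convex} if it has no
  concave pair.
\end{defi}
This is the definition of~\cite[Sec.~4.2]{M02}. Indeed the ends of disjoint
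arcs are not interlaced, so up to exchanging $t$ and $t'$ or reversing both,
the only other order is the one required there,
$(e_t^+,e_t^-,e_{t'}^-,e_{t'}^+)$.

\subsection{Proof of the main result}\label{sec:proof}
\begin{proof}[Proof \ref{th:main}]
  By Prop.~\ref{prop:basis}, it remains to show that $\dim S_\lambda\leq1$ at
  a pole $\lambda=2/a$. Let $r$ be the number of train-tracks with vector
  $a$, and erase their edges from the graph of $\diamondsuit$. The rails
  survive, so putting one train-track back merges at most two components.
  Hence there are at most $r+1$ components.

  Let $f\in S_\lambda$. On a remaining edge we have $b\neq\pm a$, and neither
  coefficient in Eq.~\eqref{eq:edge} vanishes. So on each component, $f$ is
  determined by its value at one vertex. On an edge $(x,y)$ with vector $a$,
  Eq.~\eqref{eq:edge} reads $f(x)=0$. So each of the $r$ train-tracks forces
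  $f$ to vanish on the component containing its tails.

  These $r$ components are distinct. Indeed a component meets none of the $r$
  midlines, so if it contained the tails of two of these train-tracks, each
  would lie on the initial side of the other, contrary to convexity. At most
  one component is left, and $\dim S_\lambda\leq1$.
\end{proof}

The proof is unchanged for a simply connected planar union of discs touching
at vertices, the boundary being read as a closed walk.

\appendix
\section{Additional properties}
\subsection{Dimension}
The number of exponentials in a basis is known~\cite{M01,M02}. For
completeness we recover it by the usual energy argument.

\begin{prop}\label{prop:dim}
  On any critical map with $B$ boundary edges, $n=B/2+1$.
\end{prop}
\begin{proof}[Proof \ref{prop:dim}]
  Let $N_0,N_1,N_2$ count the vertices, edges and faces. From
  $N_0-N_1+N_2=1$ and $4N_2=2N_1-B$ we get $N_0-N_2=B/2+1$. There is one
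  unknown per vertex and one equation per face, so $n\geq B/2+1$.

  For the reverse inequality, let $f\in\Omega$ vanish at every second
  boundary vertex and at one further boundary vertex. We show that $f=0$. On
  a face where the two sides of Eq.~\eqref{eq:CR} equal $c$,
  Eq.~\eqref{eq:face} gives
  \[
    \oint\bar f\,df=\abs{c}^2\oint\bar Z\,dZ=2i\,\abs{c}^2\cdot\text{area}.
  \]
  In the sum over all faces the interior edges cancel, leaving the sum of
  $\frac12\bigl(\bar f(x)f(y)-\bar f(y)f(x)\bigr)$ over the boundary edges
  $(x,y)$. Each of these terms is zero. Hence $c=0$ on every face, that is,
  $f$ takes equal values at opposite vertices. As $f$ vanishes at both ends
  of some edge, it vanishes on a face, then from face to face everywhere.
\end{proof}
Both $n-1$ and $B$ add up when two maps are glued at a vertex, so the formula
also covers the unions of discs mentioned above.

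\subsection{Necessity of convexity}
The following converse is implicit in~\cite[Secs.~4.3 and~5]{M02}. It is
obtained here by running our argument backwards.

\begin{prop}\label{prop:converse}
  If $\diamondsuit$ is not convex, the exponentials do not span $\Omega$.
\end{prop}
\begin{proof}[Proof \ref{prop:converse}]
  Let $t,t'$ be a concave pair with vector $a$, and erase edges as in
  Sec.~\ref{sec:proof}. Since every train-track separates the disc, the
  components are the vertices of a tree, whose arrows are the train-tracks
  with vector $a$, directed from tails to heads. The arrows $t$ and $t'$
  point away from each other. Following arrows from each of them as far as
  possible, we reach two different components containing no tail of an edge
  with vector $a$.

  On either component, take the product~\eqref{eq:Exp} at $\lambda=2/a$ along
  paths inside the component, starting from one of its vertices. All factors
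  are finite, so by continuity in $\lambda$ the result does not depend on the
  path. Extended by zero, it satisfies Eq.~\eqref{eq:edge} on every edge.
  Thus $\dim S_{2/a}\geq2$, and the map $A_{a/2}$ of Eq.~\eqref{eq:A} is not
  onto. Yet its image contains the class of every exponential:
  $\Exp({:}0{:})$ is constant, and for any other $\nu\notin P_\diamondsuit$,
  \[
    A_{a/2}\Exp({:}\nu{:})=\Bigl(\frac1\nu-\frac a2\Bigr)\Exp({:}\nu{:})
    \quad\text{in }\Omega/\CC,
  \]
  with a non zero factor.
\end{proof}

\end{document}
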